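\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{The gaps in the excess degree of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polytope; excess degree; polytope graph; f-vector; vertex figure}
\subjclass[2020]{Primary 52B05; Secondary 52B11}

\begin{document}

\begin{abstract}
A $d$-polytope with $f_0$ vertices and $f_1$ edges has excess degree $\xi=2f_1-df_0$. Two long gaps in the values of $\xi$ are known, one between $0$ and $d-2$ and one between $d+2$ and $2d-6$.

We show that these begin a whole sequence of gaps. If $\xi\le d^2/50$, then for some integer $k$ with $0\le k\le d/20$ the difference $\xi-kd$ is even and has absolute value at most $k(k+1)$. In particular, for $d\ge1250$ and every $k\ge0$, no $d$-polytope satisfies $k(d+k+1)<\xi<(k+1)(d-k-2)$. Both ends of each such gap are attained.

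Two applications follow. We list all values of the excess degree up to $4d-20$ when $d\ge200$. We also determine asymptotically the number of missing values and the largest of them. Apart from the obvious parity restriction, the latter is asymptotic to $d^{3/2}/\sqrt2$ for even $d$ and to $d^{3/2}$ for odd $d$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set $\Xi(d)$ of values taken by the \emph{excess degree}, or just excess,
\[\xi(P)=2f_1(P)-df_0(P)=\sum_{v}(\deg v-d)\]
as $P$ ranges over all $d$-polytopes, $d\ge3$. Here $f_0$ and $f_1$ count vertices and edges, and the sum runs over the vertices of $P$. The excess vanishes precisely for simple polytopes, and it is even when $d$ is even.

The Excess Theorem of Pineda-Villavicencio, Ugon and Yost \cite[Thm.~3.3]{PUY18} says that $\Xi(d)$ has no element strictly between $0$ and $d-2$. Those authors also proved that $d-1$ occurs only for $d=3,5$, and that all admissible values occur from a point of order $d^{3/2}$ onwards. Pineda-Villavicencio, Wang and Yost \cite{PWY24} then found a second long gap, between $d+2$ and $2d-6$, and showed that $d+1$ occurs only for $d=3,5,7$. As far as we know, no value above $2d-6$ has been excluded in any dimension, other than odd values in even dimensions.

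Our main result, Theorem~\ref{thm:main} in \S4, deals with all values up to $d^2/50$. It says that any excess in this range belongs to one of the \emph{windows}
\[W_k=\{k(d-k-1),\ k(d-k-1)+2,\ \ldots,\ k(d+k+1)\},\qquad 0\le k\le d/20 .\]
The ends of $W_k$ are the least and the greatest excess of a $d$-polytope with $d+k+1$ vertices, but the theorem places no restriction on the number of vertices. It follows that
\[k(d+k+1)<\xi(P)<(k+1)(d-k-2)\]
is impossible whenever $d\ge50(k+1)$, and is impossible for every $k$ once $d\ge1250$. The cases $k=0$ and $k=1$ are the two known gaps; the next ones run from $2d+6$ to $3d-12$ and from $3d+12$ to $4d-20$. In high dimensions we obtain about $\sqrt{d/2}$ such gaps, none of which can be widened. The parity condition built into $W_k$ extends the exclusion of $d\pm1$ to all these windows.

The proof rests on a structure theory developed in \S3. A nonsimple vertex has either very small or very large excess. Near a vertex of the first kind, the polytope coincides with a larger polytope having few vertices, which we call a model. The vertex figure at a vertex of the second kind is covered by models in a similar way. Knowing how the models fit together gives an exact formula for $\xi(P)$. Two ideas from \cite{PWY24} are forerunners of this: applying the lower bound theorem of \cite{PUY19} to vertex figures, and using the concurrency of the edges which leave a simplex facet of a simple polytope.

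In \S5 we show that the long windows are almost full. This yields all of $\Xi(d)$ up to $4d-20$ for $d\ge200$, and asymptotic formulas for the number of missing values and for the largest one. In particular, the exponent $3/2$ in \cite{PUY18} is the correct one. A comparable pattern was known for the vertex numbers of simple polytopes, where Bj\"orner and Linusson \cite{BL99} derived it from the $g$-theorem; in our terms, that is the case of a pyramid over a simple polytope. Adiprasito and Avohou \cite{AA20} found no missing pairs $(f_0,f_1)$ with excess above $3d-10$ for $4\le d\le7$, and proposed an extension to higher dimensions. Our results show that no threshold linear in $d$ has this property in general.

We have not optimised the constant $50$. The gaps for $k=0,1$ are known in every dimension, whereas for $k\ge2$ our method leaves the dimensions $d<50(k+1)$ undecided.

\section{Background: conventions and previous results}

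\subsection{Cones, quotients and corank}

Some of the polytopes we construct have vertices at or beyond infinity, so it is best to work with cones. Until the end of \S4, an $n$-polytope $R$ is identified with the cone over it: a pointed polyhedral cone with nonempty interior in a real vector space of dimension $n+1$. Faces keep their usual names and dimensions. A vertex is thus a ray, and we use the same letter for any vector generating it. Linear spans are written $\spn{\cdot}$, so that each face $F$ equals $R\cap\spn F$. A \emph{half-space of} $R$ is a closed half-space which contains $R$ and is bounded by the span of a facet.

For a nonzero vector $x$, let $R/x$ be the image of $R$ in the quotient by $\spn x$. If $x$ is a vertex, this is the vertex figure. The quotient $R/e$ by an edge $e$ is defined likewise. The \emph{tangent cone} at a vertex $v$ is $T_vR=R+\spn v$. It is the intersection of the half-spaces of $R$ whose boundaries contain $v$, and it is generated by $\spn v$ and the edges at $v$. It determines the spans of all faces containing $v$.

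Three standard facts \cite{Gru03} will be used without comment. Given two distinct vertices, some facet contains the first but not the second. Each edge lies in at least $n-1$ faces of dimension two. Two distinct $2$-faces have at most an edge in common.

The \emph{corank} of $R$ is $c(R)=f_0(R)-n-1$. The excess of a vertex $v$ is $\xi_R(v)=\deg v-n=c(R/v)$; clearly $\xi_R(v)\le c(R)$. The excess of an edge $e=uv$ is defined as $\xi_R(e)=c(R/e)$. This is the excess of the image of $u$ in $R/v$, so
\begin{equation}\label{eq:edge}
\xi_R(uv)\le\min\{\xi_R(u),\xi_R(v)\}.
\end{equation}
Vertices and edges of excess zero are called \emph{simple}. The subscript is dropped when there is no ambiguity.

\subsection{Polytopes with few vertices}

As in \cite{PUY18}, the \emph{triplex} $M_{k,n-k}$ is the $(n-k)$-fold pyramid over the prism whose base is a $(k-1)$-simplex. It has dimension $n$ and corank $k-1$. The following lower bound is the one substantial result needed in \S3.

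\begin{theorem}[{\cite[Thm.~7]{PUY19}}]\label{thm:lbt}
An $n$-polytope with $n+k$ vertices, $1\le k\le n$, has excess at least $(k-1)(n-k)$. The triplex $M_{k,n-k}$ attains this bound.
\end{theorem}

If $R$ has corank $j$ and exactly $m$ pairs of nonadjacent vertices, counting edges gives
\begin{equation}\label{eq:missing}
\xi(R)=j(n+j+1)-2m .
\end{equation}

\begin{lemma}\label{lem:few}
Let $R$ be an $n$-polytope of corank $j$, with $n\ge3$.
\begin{enumerate}[(i)]
\item Each vertex is nonadjacent to at most $j$ others, and each facet omits at most $j+1$ vertices.
\item The difference $\xi(R)-jn$ is even and has absolute value at most $j(j+1)$.
\item If $j\ge1$, then $R$ has at most $2j+2$ simple vertices.
\item Given an edge, all but at most $2j$ of the remaining vertices form a triangular $2$-face with it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because each vertex has at least $n$ neighbours and each facet has at least $n$ vertices. In (ii), the parity and the upper bound come from \eqref{eq:missing}. The lower bound $\xi(R)\ge j(n-j-1)$ is Theorem~\ref{thm:lbt} if $j<n$, and is trivial otherwise. It is equivalent to $m\le j(j+1)$. A simple vertex belongs to $j$ nonadjacent pairs, so (iii) follows.

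For (iv), suppose the edge lies in $a$ triangles and $b$ other $2$-faces. Then $a+b\ge n-1$. These faces are disjoint away from the edge, so $a+2b\le n-1+j$. Hence $a\ge n-1-j$, while there are $n-1+j$ remaining vertices.
\end{proof}

The argument for part (iii) of the next lemma is essentially that of \cite[\S2]{PWY24}.

\begin{lemma}\label{lem:vertex}
Let $v$ be a vertex of excess $j$ in an $n$-polytope $R$, with $n\ge4$.
\begin{enumerate}[(i)]
\item Each edge at $v$ spans a $2$-face with all but at most $j$ of the other edges at $v$. Each facet containing $v$ omits at most $j+1$ neighbours of $v$.
\item If $j\ge1$, then $v$ has at most $2j+2$ simple neighbours.
\item $\xi(R)\ge j+\xi(R/v)\ge j(n-1-j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:few} to $R/v$, which has dimension $n-1$ and corank $j$. By \eqref{eq:edge}, the excess of each neighbour of $v$ is at least that of its image in $R/v$.
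\end{proof}

\section{Structure of polytopes with excess at most $d^2/50$}

In this section $d\ge40$, we put $t=d/40$, and $P$ is a $d$-polytope with
\[\xi(P)\le d^2/50=32t^2 .\]
The number $t$ need not be an integer. We often absorb additive constants using $t\ge1$; for instance $d-1\ge39t$ and $d-2\ge38t$.

\subsection{Models}

Let $R\subseteq Q$ be $n$-polytopes in the same space, with $n\ge d-2$. The \emph{core} $K(Q)$ consists of the common vertices $v$ of $Q$ and $R$ for which $T_vQ=T_vR$. The other vertices of $Q$ are \emph{peripheral}. We call $Q$ a \emph{model} of $R$ if $c(Q)\le4t$ and $Q$ has at most $12t$ peripheral vertices.

For example, a simplicial $d$-prism has two models. Each is a simplex, whose core is one base of the prism and whose only peripheral vertex is the point at infinity on the lateral edges.

At a core vertex $v$, the two polytopes have the same half-spaces, and $\xi_Q(v)=\xi_R(v)$. Each edge of $R$ at $v$ extends to an edge of $Q$ with the same span and the same excess, and every edge of $Q$ at $v$ arises in this way. If the far end of the extended edge belongs to $R$, the two edges are equal.

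\begin{lemma}\label{lem:unique}
Distinct models of $R$ have disjoint cores.
\end{lemma}

\begin{proof}
Suppose $v\in K(Q)\cap K(Q')$. At most $12t$ of the neighbours of $v$ in $R$ lie outside $K(Q)$, and the same holds for $K(Q')$. So the two cores share at least $n-24t\ge14t$ vertices. A facet of $Q$ omits at most $4t+1$ vertices, and therefore contains a shared one. Thus every half-space of $Q$ is a half-space of $Q'$, and $Q'\subseteq Q$. By symmetry $Q=Q'$.
\end{proof}

In the next lemma the vertex $p$ need not belong to $R$.

\begin{lemma}\label{lem:quotient}
Let $Q$ be a model of $R$, with $n\ge d-1$, and let $p$ be a vertex of $Q$.
\begin{enumerate}[(i)]
\item $Q/p$ is a model of $R/p$, and its core contains the image of every core vertex adjacent to $p$ in $Q$.
\item If $Q'$ is a model of $R$ having $p$ as a vertex, and $Q'/p=Q/p$, then $Q'=Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
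(i) The cone $R/p$ lies in $Q/p$, so it is pointed, and $c(Q/p)\le c(Q)$. Let $u$ be a core vertex adjacent to $p$. Its image is a vertex of $Q/p$ lying in $R/p$, and so is a vertex of $R/p$. The tangent cones there are the images of $T_uQ$ and $T_uR$, which are equal. It follows that $Q/p$ has at most $12t$ peripheral vertices.

(ii) The polytope $Q/p$ has at least $n>24t$ vertices. So one of them is the image both of a neighbour $z\in K(Q)$ of $p$ in $Q$ and of a neighbour $z'\in K(Q')$ of $p$ in $Q'$. Then $\spn{z,p}=\spn{z',p}$. As $z$ and $z'$ belong to $R\subseteq Q\cap Q'$, the edge $zp$ of $Q$ contains $z'$ and the edge $z'p$ of $Q'$ contains $z$. Hence $z=z'$, and Lemma~\ref{lem:unique} applies.
\end{proof}

\subsection{Existence of models}

For the rest of this section, $R$ denotes either $P$ or a vertex figure $P/h$, and $n$ is its dimension. Thus $n\ge39t$ and $n+1\ge40t$. Lemma~\ref{lem:vertex}(iii) gives $\xi(R)\le32t^2$. Vertex figures satisfy, in addition,
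\[f_0(P/h)=d+\xi(h)\le40t+32t^2\le72t^2 .\]
Call a vertex or edge \emph{light} if its excess is at most $t$, and \emph{heavy} otherwise.

\begin{lemma}\label{lem:heavy}
Every heavy vertex of $R$ has excess greater than $37t$. Consequently $R$ has fewer than $t$ heavy vertices, and the core of a model contains only light vertices.
\end{lemma}

\begin{proof}
If $t\le j\le37t$, then $j(n-1-j)\ge j(38t-j)\ge37t^2>\xi(R)$. By Lemma~\ref{lem:vertex}(iii), no vertex has such an excess $j$. The rest follows, since $\xi(R)\le32t^2$ and core vertices have excess at most $4t$.
\end{proof}

The polytope $P$ may have arbitrarily many simple vertices, and we must ignore them. Accordingly we define a set $S$ of vertices and a set $\M$ of models as follows.
\begin{itemize}
\item If $R=P$, then $S$ consists of the light nonsimple vertices, and $\M$ of the models with positive corank.
\item If $R=P/h$, then $S$ consists of all light vertices, and $\M$ of all models.
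\end{itemize}
In both cases, a model whose core meets $S$ belongs to $\M$. Moreover $|S|\le32t^2$ in the first case, and $|S|\le72t^2$ in the second.

\begin{lemma}\label{lem:budget}
Each model $Q$ of $R$ has at least $28t$ core vertices, and their excesses sum to at least $22t\,c(Q)$. Furthermore,
\[\sum_{Q\in\M}\bigl(2c(Q)+1\bigr)<6t .\]
\end{lemma}

\begin{proof}
The core has at least $n+1-12t\ge28t$ vertices. Put $j=c(Q)$. Each peripheral vertex has excess at most $j$ in $Q$. By Lemma~\ref{lem:few}(ii), the excesses on the core therefore sum to at least
\[j(n-j-1)-12tj\ge(39-4-1-12)tj=22tj .\]
The cores are disjoint, so $\sum_{Q\in\M}c(Q)\le32t/22<3t/2$. If $R=P$, this also bounds $|\M|$. If $R=P/h$, then $|\M|\le72t^2/(28t)<3t$.
\end{proof}

\begin{proposition}\label{prop:exist}
Every vertex $v\in S$ lies in the core of a model of $R$.
\end{proposition}

\begin{proof}
We find a large set of light vertices which contains $v$ and is almost a clique, and then discard the facets which miss this set.

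{\bf Step 1.} Some neighbour $a\in S$ of $v$ shares with $v$ at least $n-1-7t$ neighbours in $S$.

By Lemmas~\ref{lem:vertex}(ii) and~\ref{lem:heavy}, a vertex of $S$ has at most $r$ neighbours outside $S$, where $r=5t$ if $R=P$ and $r=t$ if $R=P/h$. Let $a\in S$ be adjacent to $v$. Each $2$-face $G$ containing the edge $va$ contains a unique neighbour $x\ne v$ of $a$, and different faces give different vertices $x$. Let $s(a)$ be the number of these faces for which $x\in S$ and $G$ is not a triangle.

For such a face, $x$ is not adjacent to $v$. So $G$ is the only $2$-face containing both $v$ and $x$, and $a$ is one of the two neighbours of $v$ in $G$. Thus each $x\in S$ is counted for at most two vertices $a$, and $\sum_a s(a)\le2|S|$. There are at least $n-r$ choices of $a$. For one of them, therefore,
\[s(a)\le\frac{64t^2}{35t}<2t\quad\text{if }R=P,\qquad s(a)\le\frac{144t^2}{38t}<4t\quad\text{if }R=P/h .\]
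In either case $r+s(a)\le7t$. So at least $n-1-7t$ of the $2$-faces containing $va$ are triangles whose third vertex is in $S$.

{\bf Step 2.} There is a set $C\subseteq S$ containing $v$, with $|C|\ge n+1-8t\ge32t$, in which each member is nonadjacent to at most $t$ others.

Take a facet $F$ containing $a$ but not $v$. Let $C$ consist of $v$ and those of its neighbours which lie in $S\cap F$. Apart from $v$, the facet $F$ omits at most $t$ neighbours of $a$. Counting $v$, $a$ and the common neighbours from Step~1, we get $|C|\ge2+(n-1-8t)$.

Fix $w\in C\setminus\{v\}$. For all but at most $t$ other members $w'$ of $C\setminus\{v\}$, the edges $vw$ and $vw'$ span a $2$-face. Its intersection with $F$ is a proper face of it containing $w$ and $w'$, and so is an edge.

{\bf Step 3.} The intersection $Q$ of the half-spaces of $R$ whose boundaries contain a member of $C$ is a model, with $C\subseteq K(Q)$.

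For $u\in C$ we have $R\subseteq Q\subseteq T_uR$, so $T_uQ=T_uR$. The largest linear subspace of $Q$ lies in $\spn u$ for every $u\in C$. Hence $Q$ is pointed, and the members of $C$ are vertices of $Q$ belonging to its core. For the rest of the proof, adjacency refers to $Q$; within $C$ it agrees with adjacency in $R$.

Every facet of $Q$ contains some member of $C$. It omits at most $t+1$ neighbours of that member, and so it omits at most $2t+1$ members of $C$.

Let $N$ be the set of vertices of $Q$ outside $C$ which have a neighbour in $C$. Suppose $p\in N$ is adjacent to $u\in C$, and choose a facet $F'$ of $Q$ containing $p$ but not $u$. Remove from $C\setminus\{u\}$
\begin{itemize}
\item the vertices outside $F'$, of which there are at most $2t$;
\item the vertices not adjacent to $u$, of which there are at most $t$;
\item the neighbours $w$ of $u$ for which $uw$ and $up$ span no $2$-face, of which there are at most $t$.
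\end{itemize}
For each remaining $w$, the $2$-face spanned by $uw$ and $up$ meets $F'$ in an edge $wp$. Including $u$, the vertex $p$ thus has at least $|C|-4t\ge\frac78|C|$ neighbours in $C$.

Put $\delta=n+1-|C|\le8t$. A member of $C$ has at most $(n+t)-(|C|-1-t)=\delta+2t$ neighbours in $N$. Counting the edges between $C$ and $N$ gives $|N|\le\frac87(\delta+2t)$, whence
\[|N|\le\tfrac{80}7t<12t\qquad\text{and}\qquad|N|-\delta\le\tfrac{24}7t<4t .\]

It remains to see that $Q$ has no further vertices. Let $Q_0\subseteq Q$ be the cone generated by $C\cup N$. It contains every edge of $Q$ which meets $C$, so $T_uQ_0=T_uQ$ for all $u\in C$; in particular $Q_0$ is an $n$-polytope. Each facet of $Q_0$ has at least $n>|N|$ vertices, and so meets $C$. Hence every half-space of $Q_0$ contains $Q$, and $Q=Q_0$. Thus $c(Q)=|N|-\delta<4t$, and all peripheral vertices lie in $N$.
\end{proof}

\subsection{How the models fit together}

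We first show that a point at which many edge lines meet is, up to sign, a vertex of a model.

\begin{lemma}\label{lem:concurrent}
Let $x$ be a nonzero vector, and let $U\subseteq S$ satisfy $|U|\ge6t$. Suppose that for each $u\in U$ the space $\spn{u,x}$ is the span of an edge of $R$ at $u$, and that these planes are pairwise distinct. Then there are $Q\in\M$ and $u\in U\cap K(Q)$ such that $x$ or $-x$ is a vertex of $Q$ adjacent to $u$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:exist} and Lemma~\ref{lem:budget}, the core of some $Q\in\M$ contains at least $2c(Q)+2$ members of $U$. Let $u$ be one of them, and let $uq$ be the edge of $Q$ spanning $\spn{u,x}$. Since the planes are distinct, $q\notin U$. So Lemma~\ref{lem:few}(iv) provides $w\in U\cap K(Q)$ such that $uqw$ is a triangular $2$-face of $Q$.

The span of this triangle contains $x$ and $w$. The edge of $Q$ at $w$ which spans $\spn{w,x}$ is therefore an edge of the triangle. It is not $wu$, because $\spn{w,x}\ne\spn{u,x}$. So it is $wq$, and $x\in\spn{u,q}\cap\spn{w,q}=\spn q$.
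\end{proof}

Call $(Q,p)$ an \emph{active pair} if $Q\in\M$ and $p$ is a peripheral vertex of $Q$; when $R=P$, we require also that $p$ be nonsimple in $Q$.

\begin{lemma}\label{lem:bridge}
Let $(Q,p)$ be an active pair.
\begin{enumerate}[(i)]
\item If $p\in R$, then $p$ is a heavy vertex of $R$.
\item If $p\notin R$, there is a unique model $Q'$ having $-p$ as a vertex and satisfying $Q'/p=Q/p$. Moreover $Q'\ne Q$, the pair $(Q',-p)$ is active, and $-p\notin R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $Q$, the vertex $p$ has at least $n-12t\ge27t$ neighbours belonging to the core.

(i) Here $p$ is a vertex of $R$, and these core vertices are its neighbours in $R$ too. If $p$ were light, each facet of $R$ containing $p$ would omit at most $t+1$ of them, and would therefore meet $K(Q)$. The corresponding half-space would then be a half-space of $Q$. This would give $Q\subseteq T_pR$ and so $p\in K(Q)$, a contradiction.

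(ii) For each core neighbour $u$ of $p$, the edge $up$ of $Q$ contains an edge $uu'$ of $R$, with $u'$ in the relative interior of $up$. The vertices $u'$ are distinct, and so are the planes $\spn{u',p}=\spn{u,p}$. Fewer than $t$ of the $u'$ are heavy.

If $R=P$, then $1\le c(Q/p)\le4t$, so at most $8t+2\le10t$ edges of $Q$ at $p$ are simple, by Lemma~\ref{lem:few}(iii). Since $\xi_R(u')\ge\xi_R(uu')=\xi_Q(up)$, at most $10t$ of the $u'$ are simple.

In both cases, at least $16t$ of the $u'$ belong to $S$. Lemma~\ref{lem:concurrent} yields $Q'\in\M$ and some $u'\in K(Q')$ adjacent in $Q'$ to $p$ or $-p$. This edge of $Q'$ extends $u'u$. As $u'$ is a positive combination of $u$ and $p$, the far end must be $-p$.

By Lemma~\ref{lem:quotient}(i), both $Q/p$ and $Q'/p$ are models of $R/p$, and both cores contain the common image of $u$ and $u'$. They are equal by Lemma~\ref{lem:unique}, and $Q'$ is unique by Lemma~\ref{lem:quotient}(ii). Since $Q$ is pointed, $-p\notin Q$. So $Q'\ne Q$ and $-p\notin R$, and in particular $-p$ is peripheral. Finally $\xi_{Q'}(-p)=c(Q/p)=\xi_Q(p)$, so $(Q',-p)$ is active.
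\end{proof}

The active pairs with $p\notin R$ are thus matched in couples $b=\{(Q,p),(Q',-p)\}$. We call such a couple a \emph{bridge} between $Q$ and $Q'$. Its \emph{weight} is $\omega(b)=\xi_Q(p)=\xi_{Q'}(-p)$, which is at most $\min\{c(Q),c(Q')\}$.

\begin{lemma}\label{lem:onebridge}
There is at most one bridge between any two models.
\end{lemma}

\begin{proof}
Suppose distinct vertices $p,q$ of $Q$ both give bridges to $Q'$. Choose a linear functional $\varphi\ge0$ on $Q$ with $\varphi(p)=0$ and $\varphi(q)>0$. Since $Q'/p=Q/p$, we also have $\varphi\ge0$ on $Q'$. But $-q\in Q'$.
\end{proof}

The last lemma of this section identifies the models which meet at a heavy vertex.

\begin{lemma}\label{lem:atheavy}
Let $g$ be a heavy vertex of $R$. Then $Q\mapsto Q/g$ is a bijection from the set of models $Q$ for which $(Q,g)$ is active, onto
\begin{enumerate}[(i)]
\item the set of models of $R/g$ with positive corank, if $R=P$;
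\item the set of all models of $R/g$, if $R=P/h$. In this case the two sets are nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
The map is well defined and injective by Lemma~\ref{lem:quotient}. Let $D$ belong to the target set. Its core has at least $n-12t\ge27t$ vertices. Each is the image $\bar u$ of a neighbour $u$ of $g$ in $R$, and $\xi_R(u)\ge\xi_R(gu)=\xi_D(\bar u)$. Fewer than $t$ of these vertices $u$ are heavy. If $R=P$, at most $10t$ of them are simple, by Lemma~\ref{lem:few}(iii) applied to $D$. So at least $16t$ of them belong to $S$.

Lemma~\ref{lem:concurrent} gives $Q\in\M$ with one of these vertices $u$ in its core and adjacent to $g$ or $-g$. The sign is positive, since $g\in Q$ and $Q$ is pointed. The models $Q/g$ and $D$ of $R/g$ both have $\bar u$ in their cores, and so are equal. The vertex $g$ is peripheral by Lemma~\ref{lem:heavy}, and $\xi_Q(g)=c(D)$, so $(Q,g)$ is active.

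For the last assertion of (ii), apply Lemma~\ref{lem:concurrent} to the light neighbours of $g$, of which there are at least $n-t$.
\end{proof}

\section{Forbidden values of the excess degree}

We keep the hypotheses of \S3 for one more result. From now on $\M$ denotes the set of models of $P$ with positive corank, $B$ the set of bridges between them, and $H$ and $E$ the sets of heavy vertices and heavy edges of $P$.

For $h\in H$, let $\mu(h)+1$ be the number of models of $P/h$, and let $\beta(h)$ be the number of bridges between them. Since $P/h$ has light vertices, Proposition~\ref{prop:exist} shows that $\mu(h)\ge0$. For $e\in E$, let $\nu(e)+1$ be the number of models of $P/e$. Both ends of a heavy edge are heavy, by \eqref{eq:edge}, and the heavy vertices of $P/h$ correspond to the heavy edges at $h$. By Lemma~\ref{lem:atheavy}(ii), the vertex corresponding to $e$ is a vertex of exactly $\nu(e)+1$ models of $P/h$. In particular
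\begin{equation}\label{eq:nu}
0\le\nu(e)\le\min\{\mu(h),\mu(h')\}\qquad\text{for }e=hh'\in E .
\end{equation}

\begin{proposition}\label{prop:formula}
If $d\ge40$ and $\xi(P)\le d^2/50$, then
\[\xi(P)=\sum_{Q\in\M}\xi(Q)+d\sum_{h\in H}\mu(h)-2\Bigl(\sum_{b\in B}\omega(b)+\sum_{h\in H}\beta(h)+\sum_{e\in E}\nu(e)\Bigr).\]
\end{proposition}

\begin{proof}
For $h\in H$, let $\gamma(h)$ be the sum of the coranks of the models of $P/h$.

The cores of the members of $\M$ are disjoint, consist of light vertices, and cover all the light nonsimple vertices. The total excess of the light vertices is therefore $\sum_{Q\in\M}\xi(Q)$, less the sum of $\xi_Q(p)$ over all active pairs $(Q,p)$. By Lemma~\ref{lem:bridge}, each active pair either belongs to a bridge or has $p\in H$. By Lemma~\ref{lem:atheavy}(i), the pairs with $p=h$ contribute $\gamma(h)$. Hence
\begin{equation}\label{eq:light}
\sum_{v\notin H}\xi(v)=\sum_{Q\in\M}\xi(Q)-2\sum_{b\in B}\omega(b)-\sum_{h\in H}\gamma(h).
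\end{equation}

Now fix $h\in H$. A model $D$ of $P/h$ has $d+c(D)$ vertices. So the vertex numbers of all these models sum to $(\mu(h)+1)d+\gamma(h)$. This sum counts each light vertex of $P/h$ once, and it counts the vertex corresponding to a heavy edge $e$ exactly $\nu(e)+1$ times. By Lemma~\ref{lem:bridge}, its only other contributions are two for each bridge. Therefore
\begin{equation}\label{eq:heavy}
\xi(h)=f_0(P/h)-d=\mu(h)d+\gamma(h)-2\beta(h)-\sum_{e\in E,\ e\ni h}\nu(e).
\end{equation}
Add the equations \eqref{eq:heavy}, for all $h\in H$, to \eqref{eq:light}. The terms $\gamma(h)$ cancel, and each heavy edge appears twice.
\end{proof}

The main theorem now follows by estimating the terms of this formula.

\begin{theorem}\label{thm:main}
Let $P$ be a $d$-polytope with $d\ge3$ and $\xi(P)\le d^2/50$. Then $\xi(P)\in W_k$ for some integer $k$ with $0\le k\le d/20$. That is,
\[\xi(P)\equiv kd\pmod2\qquad\text{and}\qquad k(d-k-1)\le\xi(P)\le k(d+k+1).\]
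\end{theorem}

\begin{proof}
If $d<40$, then $d^2/50<d-2$, so $P$ is simple by the Excess Theorem and we take $k=0$. Otherwise put
\[J=\sum_{Q\in\M}c(Q),\qquad L=\sum_{h\in H}\mu(h),\qquad k=J+L .\]
By Lemma~\ref{lem:few}(ii), each difference $\xi(Q)-c(Q)d$ is even and has absolute value at most $c(Q)(c(Q)+1)$. So Proposition~\ref{prop:formula} shows that $\xi(P)-kd$ is even, and that
\[\xi(P)-kd\le\sum_{Q}c(Q)(c(Q)+1)\le J(J+1)\le k(k+1).\]

For the lower bound, note that the minimum of two nonnegative integers is at most their product. Lemma~\ref{lem:onebridge} and \eqref{eq:nu} then give
\[\sum_{b}\omega(b)\le\sum_{\{Q,Q'\}}c(Q)c(Q'),\qquad 2\beta(h)\le\mu(h)(\mu(h)+1),\qquad\sum_e\nu(e)\le\sum_{\{h,h'\}}\mu(h)\mu(h'),\]
where the sums on the right are over unordered pairs of distinct elements. Consequently
\begin{align*}
kd-\xi(P)&\le\sum_Qc(Q)(c(Q)+1)+2\sum_{\{Q,Q'\}}c(Q)c(Q')+\sum_h\mu(h)(\mu(h)+1)+2\sum_{\{h,h'\}}\mu(h)\mu(h')\\
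&=J(J+1)+L(L+1)\le k(k+1).
\end{align*}

Finally we bound $k$. By Lemma~\ref{lem:budget}, the light vertices have total excess at least $22tJ$. For $h\in H$, the same lemma gives $28t(\mu(h)+1)\le f_0(P/h)=40t+\xi(h)$. Since $\xi(h)>37t$, we obtain $28t\mu(h)\le12t+\xi(h)\le\frac43\xi(h)$, that is, $\xi(h)\ge21t\mu(h)$. Thus $21tk\le\xi(P)\le32t^2$, and $k<2t=d/20$.
\end{proof}

\begin{corollary}\label{cor:gaps}
Let $k\ge0$ be an integer, and suppose that $d\ge50(k+1)$ or $d\ge1250$. Then no $d$-polytope $P$ satisfies
\[k(d+k+1)<\xi(P)<(k+1)(d-k-2).\]
Whenever this interval is nonempty, both of its endpoints belong to $\Xi(d)$.
\end{corollary}

\begin{proof}
The right endpoint minus the left is $d-2(k+1)^2$, so we may assume $k+1<\sqrt{d/2}$. Then $d\ge1250$ implies $d\ge50(k+1)$. An excess in the interval would thus be below $d^2/50$, and would lie in some $W_\ell$ with $\ell\le d/20$. Both ends of $W_\ell$ increase with $\ell$ in this range, so neither $\ell\le k$ nor $\ell\ge k+1$ is possible. The endpoints are attained by the cyclic polytope with $d+k+1$ vertices and by the triplex $M_{k+2,d-k-2}$.
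\end{proof}

\section{Attained values, and the last gap}

We turn to constructions. Taking a pyramid changes neither the corank nor the number of nonadjacent pairs of vertices. Under the free join, both quantities are additive. In view of \eqref{eq:missing}, any polytope of dimension at most $d$, with corank $k$ and $m$ nonadjacent pairs, therefore shows that $k(d+k+1)-2m\in\Xi(d)$. Pyramids over $4$-polytopes were used in this way in \cite[\S3]{PUY18}. We need two known results.

\begin{theorem}[{\cite[Thm.~10.4.2]{Gru03}}]\label{thm:four}
For $v\ge5$, a $4$-polytope with $v$ vertices and $e$ edges exists if, and only if, $2v\le e\le\binom v2$ and $(v,e)$ is none of $(6,12)$, $(7,14)$, $(8,17)$, $(10,20)$.
\end{theorem}

\begin{theorem}[{\cite[\S3]{PUY18}}]\label{thm:tail}
For even $d$, every even integer not less than $d\sqrt d$ lies in $\Xi(d)$. For odd $d$, every integer not less than $d\sqrt{2d}$ lies in $\Xi(d)$.
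\end{theorem}

The first few windows are completely filled.

\begin{theorem}\label{thm:initial}
For $d\ge200$, the elements of $\Xi(d)$ not exceeding $4d-20$ are precisely
\[0;\qquad d-2,\ d,\ d+2;\qquad 2d-6,\ 2d-4,\ldots,2d+6;\qquad 3d-12,\ 3d-10,\ldots,3d+12;\qquad 4d-20 .\]
\end{theorem}

\begin{proof}
Since $4d\le d^2/50$, Theorem~\ref{thm:main} excludes every other value. Pyramids over $4$-polytopes with five, six, seven and eight vertices realise all of $W_0,W_1,W_2$ and $W_3$, with the single exception of $3d-10$. The triplex $M_{5,d-5}$ has excess $4d-20$.

To obtain $3d-10$, start with the prism over $M_{2,d-3}$. It has $2d-6$ nonsimple vertices, each with excess one and vertex figure $M_{2,d-3}$. Truncate one of them. Each new vertex has the same excess as in the vertex figure, and the degrees of the surviving vertices are unchanged. So the result has excess $(2d-6)-1+(d-3)=3d-10$.
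\end{proof}

This last construction works for every $d\ge4$. For $d=7$ it gives excess $11$, a value left undecided in \cite[\S3]{PUY18}.

For larger $k$ we do not determine exactly which members of $W_k$ occur. The next result shows that the doubtful ones are confined to $O(k^{3/2})$ values at the lower end.

\begin{proposition}\label{prop:fill}
If $4\le k\le d-2$, then $k(d+k+1)-2m\in\Xi(d)$ for every integer $m$ with $0\le m\le(k-2\sqrt k)^2$.
\end{proposition}

\begin{proof}
Write $m=a(a+1)+r$, with integers $a\ge0$ and $0\le r\le2a+1$. Then $a\le k-2\sqrt k$, so $b=k-a$ satisfies $b\ge2\sqrt k\ge4$. The prism over an $a$-simplex has dimension $a+1$, corank $a$, and $a(a+1)$ nonadjacent pairs. Also
\[\binom{b+5}2-\bigl(2(b+5)+2\bigr)=\frac{b^2+5b-4}2\ge2k+8\ge r .\]
So Theorem~\ref{thm:four} provides a $4$-polytope with corank $b$ and exactly $r$ nonadjacent pairs. The free join of these two polytopes has corank $k$, exactly $m$ nonadjacent pairs, and dimension $a+6\le k+2\le d$.
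\end{proof}

Let $G(d)$ be the set of missing values: the positive integers outside $\Xi(d)$, where for even $d$ only even integers are counted. It is finite by Theorem~\ref{thm:tail}.

\begin{theorem}\label{thm:asymptotic}
As $d\to\infty$ through even values,
\[\max G(d)=\frac{d^{3/2}}{\sqrt2}+O(d^{5/4})\qquad\text{and}\qquad|G(d)|=\frac{d^{3/2}}{3\sqrt2}+O(d^{5/4}).\]
As $d\to\infty$ through odd values,
\[\max G(d)=d^{3/2}+O(d^{5/4})\qquad\text{and}\qquad|G(d)|=\frac{2d^{3/2}}3+O(d^{5/4}).\]
\end{theorem}

\begin{proof}
Put $\varepsilon=1$ for even $d$ and $\varepsilon=2$ for odd $d$, and let $\lambda=\sqrt{\varepsilon d/2}$. We must show that $\max G(d)=\lambda d+O(d^{5/4})$ and $|G(d)|=\frac23\lambda^3+O(d^{5/4})$. Write $a_k=k(d-k-1)$ and $b_k=k(d+k+1)$ for the ends of $W_k$. The next window after $W_k$ with the same parity is $W_{k+\varepsilon}$, and
\begin{equation}\label{eq:length}
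a_{k+\varepsilon}-b_k=2(\lambda^2-k^2)+O(k+1).
\end{equation}

Let $d$ be large and $0\le k\le\lambda$, so that $a_{k+\varepsilon}\le d^2/50$. By Theorem~\ref{thm:main}, every integer $x\equiv kd\pmod2$ with $b_k<x<a_{k+\varepsilon}$ belongs to $G(d)$. These sets of integers are disjoint for different $k$. By \eqref{eq:length}, the $k$th set has $\lambda^2-k^2+O(k+1)$ elements, and it is nonempty for $k\le\lambda-O(1)$. Hence $\max G(d)\ge\lambda d-O(d)$ and $|G(d)|\ge\frac23\lambda^3-O(d)$.

Conversely, only $O(d)$ members of $G(d)$ are at most $b_5$, so consider $x\in G(d)$ with $x>b_5$. Let $k$ be the largest integer with $kd\equiv x\pmod2$ and $b_k<x$. Then $x\le b_{k+\varepsilon}$, and Theorem~\ref{thm:tail} gives $4\le k\le\sqrt{2d}$. Since $x\notin\Xi(d)$, Proposition~\ref{prop:fill} applied to $k+\varepsilon$ forces
\[b_k<x<a_{k+\varepsilon}+O(k^{3/2}).\]
By \eqref{eq:length}, this is possible only if $\lambda^2-k^2+O(d^{3/4})>0$, which implies $k\le\lambda+O(d^{1/4})$. For each such $k$ there are at most $\lambda^2-k^2+O(d^{3/4})$ values of $x$. It follows that $\max G(d)\le\lambda d+O(d^{5/4})$, and summing over $k$ gives $|G(d)|\le\frac23\lambda^3+O(d^{5/4})$.
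\end{proof}

\end{document}
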